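\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Gt}{\mathrm{G_2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\inj}{\mathrm{inj}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\eps}{\epsilon}

\newenvironment{prf}[1][Proof]{\begin{trivlist}\item[]{\bf #1:}}{\hfill$\blacksquare$\end{trivlist}}
\newenvironment{rem}{\begin{trivlist}\item[]{\bf Remark:}}{\end{trivlist}}
\newenvironment{ex}{\begin{trivlist}\item[]{\bf Example:}}{\end{trivlist}}
\newenvironment{main}[1]{\begin{trivlist}\item[]{\bf #1.}\it}{\end{trivlist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

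\begin{document}
\title{A heat flow for $\Gt$--structures with small torsion\\ in the critical norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\textbf{Abstract}}
We prove that a torsion--free $\Gt$--form is stable under the Dirichlet energy flow of Wei{\ss} and Witt for initial conditions of bounded Sobolev constant which are close to it in an integral sense and whose torsion is small in the scale--invariant norm $L^7$. No curvature bound and no pointwise bound on the metric is assumed. If the Sobolev constant is almost Euclidean, no torsion--free form has to be given in advance. By means of an exotic $9$--sphere we show that the exponent $7$ is optimal at every torsion--free form, even within its homotopy class.

\bigskip

\textsc{MSC 2020:} 53E99 (35K59, 53C29, 58J20)

\smallskip

\textsc{Keywords:} $\Gt$--manifolds, geometric evolution equations, stability, $\eps$--regularity

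\section{Introduction}
A positive $3$--form $\Omega$ on a closed, oriented $7$--manifold $M$ determines a metric $g_\Omega$ and a $4$--form $\Theta=\star_\Omega\Omega$. Its torsion $T=\nabla^\Omega\Omega$ vanishes if and only if $d\Omega=0$ and $d\Theta=0$. In that case $g_\Omega$ is Ricci--flat with holonomy contained in $\Gt$. To remove the torsion of a given form, Wei{\ss} and Witt~\cite{ww1} introduced the {\em Dirichlet energy flow}
\[
\frac{\partial}{\partial t}\Omega=Q(\Omega):=-\mathrm{grad}\,\D(\Omega),\qquad\D(\Omega)=\frac12\int_M\big(|d\Omega|^2+|d\Theta|^2\big)\vol_\Omega.
\]
They proved short--time existence and uniqueness. They also proved stability: if $\Omega_0$ is close to a torsion--free form in $W^{k,2}$, where $k>11/2$ is odd, then the flow exists for all times and converges modulo diffeomorphisms.

\bigskip

This theorem was extended to further functionals in~\cite{ww2}. Schiemanowski~\cite{sc} proved an analogue for the spinor flow of~\cite{aww}, with exponential convergence of the flow itself in the absence of Killing fields. For the Laplacian flow of closed forms, stability is due to Lotay and Wei~\cite{lw}, and Li and Li~\cite{ll} recently obtained it in the $C^0$--topology. For the Ricci--DeTurck flow there is a theory of $C^0$--small data~\cite{kl}, and one of bi--Lipschitz data with small gradient concentration in $L^n$~\cite{cl}. All these results compare the initial metric pointwise with a background. The existence theorem of Joyce~\cite[Theorem 11.6.1]{jo} needs no background, but it requires a closed form and bounds on the curvature and the injectivity radius.

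\bigskip

We ask what can be said if the only derivative under control is the torsion. The natural norm is $\|T\|_{L^7}$, which is invariant under scaling. Since it becomes small whenever a circle factor is shrunk, we combine it with the {\em Sobolev constant} $S(\Omega)$, the least $S$ such that
\[
\|f\|^2_{L^{14/5}}\leq S\int_M(|df|^2+f^2)\vol_\Omega\quad\text{for all }f\in C^\infty(M).
\]
We say that the flow {\em converges} if it exists for all times and $\Omega_t$ tends exponentially fast, in every $C^j$--norm, to a torsion--free form. No diffeomorphisms are applied. Our first result is the following stability theorem.

\begin{main}{Theorem A}
Let $\bar\Omega$ be a torsion--free $\Gt$--form on $M$ and let $S>0$. There exists $\eps>0$ such that the Dirichlet energy flow converges for every initial condition $\Omega_0$ with $S(\Omega_0)\leq S$ and
\[
\|T\|_{L^7}+\|\Omega_0-\bar\Omega\|_{L^1}+\|g_{\Omega_0}-g_{\bar\Omega}\|_{L^6}<\eps,
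\]
where the torsion and the norms are those of $\Omega_0$. Modulo diffeomorphisms, the limit tends to $\bar\Omega$ as $\eps\to0$.
\end{main}

Here $S$ may be arbitrarily large. If it is close to the best constant $K$ in the inequality $\|f\|^2_{L^{14/5}}\leq K\|df\|^2_{L^2}$ on $\R^7$, we can dispense with $\bar\Omega$, and the flow proves that a torsion--free form exists.

\begin{main}{Theorem B}
There are absolute constants $\kappa>1$ and $\delta>0$, and for each $V>0$ a constant $\eps>0$, with the following property. On any closed $7$--manifold, the Dirichlet energy flow converges provided that
\[
S(\Omega_0)\leq\kappa K,\quad\|T\|_{L^7}\leq\delta,\quad\Vol(\Omega_0)\leq V,\quad\D(\Omega_0)\leq\eps.
\]
\end{main}

One might hope for a common generalisation, with an arbitrary Sobolev constant and without $\bar\Omega$. A $K3$--bundle over $T^3$ shows that this is false (Section~\ref{instab}). Nor can the exponent $7$ in Theorem~A be lowered.

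\begin{main}{Theorem C}
Let $\bar\Omega$ be any torsion--free $\Gt$--form on $M$. There is a sequence of positive forms, homotopic to $\bar\Omega$ and with metrics uniformly equivalent to $g_{\bar\Omega}$, which tends to $\bar\Omega$ in $W^{k,p}$ whenever $kp<7$, and for none of which the flow converges, even modulo diffeomorphisms.
\end{main}

Call $\bar\Omega$ {\em $W^{k,p}$--stable} if for every $L\geq1$ the flow converges for all $\Omega_0$ which satisfy $L^{-1}g_{\bar\Omega}\leq g_{\Omega_0}\leq Lg_{\bar\Omega}$ and are sufficiently $W^{k,p}$--close to $\bar\Omega$. For such forms the Sobolev constant is bounded in terms of $L$ and $\bar\Omega$, and $|T|\leq C(L)|\nabla^{\bar\Omega}\Omega_0|$. As $W^{k,p}\subset W^{1,7}$ for $k\geq1$ and $kp\geq7$, Theorems~A and~C settle the whole range.

\begin{main}{Corollary}
Let $k\geq1$ be an integer and $1\leq p\leq\infty$. A torsion--free $\Gt$--form is $W^{k,p}$--stable if and only if $kp\geq7$.
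\end{main}

The proofs of Theorems~A and~B start from a blow--up argument modelled on Perelman's pseudolocality theorem~\cite{pe}; see~\cite{hy} for the Laplacian flow with bounded torsion. We have no maximum principle or entropy at our disposal and use instead a local energy inequality which contains no curvature terms. It shows that early loss of regularity produces a complete, non--flat, torsion--free limit. In Theorem~B this limit is excluded by Anderson's gap lemma~\cite{an}. In Theorem~A it is excluded by an $\eps$--regularity lemma for harmonic maps to $\R^7$, which passes from one scale to the next by a linear change of the target. That idea is borrowed from the transformation theorem of Cheeger, Jiang and Naber~\cite{cjn}, but we have no lower Ricci bound and use the equations for $d\Omega$ and $d\Theta$ in its place.

Theorem~C rests on Hitchin's construction of harmonic spinors from exotic spheres~\cite{hi}. Concentrated initial conditions in a {\em different} homotopy class were used for the isometric flow in~\cite{flms}. We do not decide whether the solutions in Theorem~C degenerate in finite or in infinite time, and we do not determine the best $\kappa$ in Theorem~B.

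\section{$\mathbf{G_2}$--structures and the Dirichlet energy}\label{g2}
Throughout, $M$ is closed, connected and oriented, and all positive forms are smooth. A constant is {\em absolute} if it depends on no data, in particular not on $M$. We refer to~\cite{br,jo,ww1} for the following facts.

\bigskip

The standard form $\Omega_e$ on $\R^7$ has open $\mathrm{GL}(7)$--orbit and stabiliser $\Gt\subset\mathrm{SO}(7)$. Hence there is an absolute constant $c_0$ such that any $3$--form $\dot\Omega$ is the infinitesimal action on $\Omega$ of an endomorphism of operator norm at most $c_0|\dot\Omega|$. The linearisation of $\Omega\mapsto\Theta$ is $\star p$, where $p$ acts as $4/3$, $1$ and $-1$ on $\Lambda^3_1$, $\Lambda^3_7$ and $\Lambda^3_{27}$. For $\xi\neq0$ we have
\begin{equation}\label{kernel}
\{w\in\Lambda^3\,|\,\xi\wedge w=0,\ \xi\llcorner pw=0\}=\{\xi\wedge(X\llcorner\Omega_e)\,|\,X\in\R^7\}.
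\end{equation}
Indeed, the left hand side is the kernel of the symbol of the linearisation of $Q$. It has dimension $7$ by the remark following~\cite[Lemma 5.5]{ww1}, and it contains the right hand side by diffeomorphism invariance.

The density $e=\frac12(|d\Omega|^2+|d\Theta|^2)$ is comparable to $|T|^2$. Both $Q$ and $\Ric$ are the sum of a term linear in $\nabla T$ and a term quadratic in $T$, with coefficients algebraic in $\Omega$. Integration by parts therefore gives, for a vector field $X$ and a Lipschitz function $\psi\geq0$ of compact support,
\begin{equation}\label{ricci}
\Big|\int\psi\,\Ric(X,X)\Big|\leq C\int\big(|d\psi||X|^2+\psi|X||\nabla X|+\psi|T||X|^2\big)|T|.
\end{equation}

If $\Omega_t$ solves the flow equation, so does $r^{-3}\Omega_{r^2t}$, whose metric is $r^{-2}g_{r^2t}$. We call this {\em rescaling by $r$}. Along the flow $\D$ decreases, and by~\cite[Section 2.2]{ww2}
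\begin{equation}\label{volume}
\frac{d}{dt}\Vol(\Omega_t)=-\tfrac59\D(\Omega_t).
\end{equation}

\begin{lem}[Local energy inequality]\label{energy}
There is an absolute constant $C$ such that for any solution and any time--independent Lipschitz function $\phi$,
\[
\frac{d}{dt}\int\phi^2e\,\vol_t\leq-\frac12\int\phi^2|Q|^2\vol_t+C\int|d\phi|^2e\,\vol_t.
\]
\end{lem}
\begin{prf}
The variation of $e\,\vol$ in the direction $\dot\Omega$ is
\[
\big(\langle d\dot\Omega,d\Omega\rangle+\langle d\star p\dot\Omega,d\Theta\rangle+\langle\dot\Omega,q\rangle\big)\vol,
\]
where $q$ is quadratic in $T$. For $\dot\Omega=\phi^2Q$ its integral is $-\int\phi^2|Q|^2$ by the definition of $Q$. This integrand differs from $\phi^2$ times the one for $\dot\Omega=Q$ by at most $C|\phi||d\phi||Q||T|$. Now apply Young's inequality.
\end{prf}

We shall use the stability theorem of Wei{\ss} and Witt in the following form.

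\begin{thm}[{\cite[Theorem 8.1, Proposition 8.14]{ww1}}]\label{ww}
Let $\bar\Omega$ be torsion--free, $k\geq7$ odd and $\eps>0$. If $\Omega_0$ is sufficiently $W^{k,2}$--close to $\bar\Omega$, the flow exists for all times, and there are diffeomorphisms $\psi_t$ such that $\psi_t^*\Omega_t$ stays $\eps$--close to $\bar\Omega$ and tends exponentially fast to a torsion--free form, both in $W^{k,2}$.
\end{thm}

\section{Smoothing}\label{smooth}
The {\em regularity scale} $\rho(\Omega)$ is the largest $r$ such that $\inj\geq r$, $|\Rm|\leq r^{-2}$ and $|T|\leq r^{-1}$ on $M$. It is continuous in $\Omega$, cf.~\cite{eh}. In this section we show that it controls the flow.

\begin{lem}\label{smoothing}
There are absolute constants $\tau_0>0$ and $C_j$ such that if $\rho(\Omega_0)\geq r$, the flow exists on $[0,\tau_0r^2]$ and satisfies there
\begin{equation}\label{shi}
\inj\geq\sqrt t/C_0,\quad|\nabla^j\Rm|\leq C_jt^{-1-j/2},\quad|\nabla^jT|\leq C_jt^{-(1+j)/2}.
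\end{equation}
\end{lem}
\begin{prf}
Let $r=1$, and let $\eta>0$ be a constant to be chosen. Run the Ricci flow from $g_0$ for a short absolute time. By~\cite{sh}, the resulting metric $h$ is uniformly equivalent to $g_0$, the two connections differ by a bounded tensor, and all derivatives of the curvature of $h$ are bounded. Its injectivity radius is bounded below by~\cite{cgt}. Thus $\Omega_0$ has bounded gradient with respect to $h$. Mollifying in normal coordinates of $h$, we obtain a positive form $\hat\Omega$ with $|\Omega_0-\hat\Omega|\leq\eta$ whose injectivity radius, curvature and torsion are controlled to all orders in terms of $\eta$. After rescaling by a factor depending on $\eta$, its injectivity radius is at least $1$ and the derivatives of order at most $10$ of its curvature and torsion are bounded by $1$. All metric quantities now refer to $\hat\Omega$.

Let $\hat\Omega+u$ be the Dirichlet--DeTurck flow at $\hat\Omega$ with initial condition $\Omega_0$, see~\cite[Section 5]{ww1}. It differs from $\Omega_t$ by diffeomorphisms. For small $|u|$ its equation has the form
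\begin{equation}\label{deturck}
\partial_tu=\nabla_i\big(a^{ij}(u)\nabla_ju+F^i\big)+G,\qquad|F|\leq C,\quad|G|\leq C(1+|\nabla u|^2),
\end{equation}
with smooth coefficients, and $a^{ij}(0)$ is strongly elliptic by~\cite[Lemma 5.7]{ww1}. Fix a small absolute constant $\eta_0\in(0,1)$, and let $\eta<\eta_0$. Let $[0,t_1)$ be the largest subinterval of $[0,1/100)$ on which $u$ exists and satisfies $|u|<\eta_0$ and $\sqrt t|\nabla u|<1$.

Fix $t<t_1$ and rescale $[t/2,t]$ to unit length. Then $u$ is Lipschitz in space, and $\partial_tu$ is the divergence of a bounded field plus a bounded term. Hence $u$ is H\"older continuous in time. The interior Schauder estimates for parabolic systems, applied first in divergence form, yield
\begin{equation}\label{schauder}
|\nabla^ju|\leq C_jt^{-j/2},
\end{equation}
where $C_2$ does not depend on $\eta$.

Next take $x\in M$ and $\phi=\exp(-d(x,\cdot)/\sqrt t)$, so that $|d\phi|\leq\phi/\sqrt t$ and $\int\phi^2\leq Ct^{7/2}$. Test~\eqref{deturck} with $\phi^2u$. By G\r arding's inequality, applied to $\phi u$, the leading term contributes $-c\int\phi^2|\nabla u|^2$. This absorbs the error $C\eta_0\int\phi^2|\nabla u|^2$, and we obtain for $s\leq t$
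\[
\frac{d}{ds}\int\phi^2|u_s|^2\leq\frac Ct\int\phi^2|u_s|^2+C\int\phi^2.
\]
Thus $\int\phi^2|u_t|^2\leq C(\eta^2+t)t^{7/2}$. Interpolation with~\eqref{schauder} for $j=2$ gives $|u|+\sqrt t|\nabla u|\leq C(\eta^2+t)^\gamma$ at $(x,t)$, with absolute $C,\gamma>0$. Choose $\eta$ and $\tau$ so that this is at most $\eta_0/2$ for $t\leq\tau$. By~\eqref{schauder} the solution can be continued as long as these bounds hold, so $t_1>\tau$. Finally, \eqref{shi} follows from~\eqref{schauder} and~\cite{cgt}.
\end{prf}

\begin{prp}\label{conv}
{\rm(i)} In the situation of Theorem~\ref{ww}, with $\eps$ small, the flow converges. Its limit is a pull--back of the limit of $\psi_t^*\Omega_t$.

{\rm(ii)} For all $r,V>0$ there is $\eps>0$, independent of $M$, such that the flow converges if $\rho(\Omega_0)\geq r$, $\Vol(\Omega_0)\leq V$ and $\D(\Omega_0)\leq\eps$.

{\rm(iii)} If a maximal solution on $[0,t_{\max})$ does not converge, then $\rho(\Omega_t)\to0$ as $t\to t_{\max}$. In particular, it does not converge modulo diffeomorphisms either.
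\end{prp}
\begin{prf}
(i) By diffeomorphism invariance, $\rho(\Omega_t)$ is bounded below and $\D(\Omega_t)$ decays exponentially. Lemma~\ref{smoothing} bounds all derivatives of $\Rm$ and $T$ for $t\geq1$. By interpolation all $|\nabla^jT|$, and hence all $|\nabla^jQ|$, decay exponentially. Integrating in time, we see first that the metrics $g_t$ are uniformly equivalent, and then inductively that $\Omega_t$ converges exponentially in each $C^j$. Since both $\Omega_t$ and $\psi_t^*\Omega_t$ converge in $C^2$, a subsequence of the $\psi_t$ tends to an isomorphism between the limits.

(ii) Otherwise there are counterexamples $(M_i,\Omega^i_0)$ with $\D(\Omega_0^i)\to0$. At time $\tau_0r^2$ they satisfy~\eqref{shi} and have bounded volume, hence bounded diameter. By Cheeger--Gromov compactness a subsequence converges smoothly, modulo diffeomorphisms, to a torsion--free form on a closed manifold. This contradicts~(i).

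(iii) If $t_{\max}<\infty$, Lemma~\ref{smoothing} gives $\tau_0\rho(\Omega_t)^2\leq t_{\max}-t$. If $t_{\max}=\infty$, then $\D(\Omega_t)\to0$ by~\eqref{volume}, and we apply~(ii).
\end{prf}

\section{Small torsion}\label{small}
We work with a slightly more general smallness condition. A form $\Omega$ is {\em of class $(S,\delta)$} if for all functions $f$
\begin{equation}\label{class}
\|f\|^2_{L^{14/5}}\leq S\int(|df|^2+f^2),\qquad\int|T|^2f^2\leq\delta\int(|df|^2+f^2).
\end{equation}
By H\"older's inequality, the first inequality implies the second with $\delta=S\|T\|^2_{L^7}$. Rescaling by $r\leq1$ preserves~\eqref{class} and multiplies the last term in each bracket by $r^2$.

\bigskip

Let $A\geq10$ satisfy $A^2\tau_0\geq1$. Define $t_*(\Omega_0)>0$ as the supremum of all $t$ such that the flow exists on $[0,t]$ and $\rho(\Omega_s)\geq A\sqrt s$ for $s\leq t$. If $t_*$ is finite, then by Lemma~\ref{smoothing} the flow extends beyond $t_*$, and $\rho(\Omega_{t_*})=A\sqrt{t_*}$.

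For $t\leq t_*$ we can apply Lemma~\ref{smoothing} at time $t/2$. This gives the bounds~\eqref{shi} at time $t$, with constants independent of $A$. Since $|T|\leq A^{-1}t^{-1/2}$, interpolation along geodesics yields $|\nabla T|\leq CA^{-1/2}t^{-1}$. We can therefore fix an absolute constant $A$ so large that
\begin{equation}\label{speed}
c_0|Q(\Omega_t)|\leq a/t\quad\text{for }0<t\leq t_*,\qquad a:=1/500.
\end{equation}
This bound is not integrable at $t=0$, so $g_0$ and $g_t$ need not be uniformly equivalent. The next lemma shows that they are nevertheless close in the mean. The point is to localise with respect to the metric at the {\em final} time.

\begin{lem}\label{distortion}
Let $\Omega_0$ be of class $(S,\delta)$ with $\delta\leq1$, and let $t_*(\Omega_0)\geq1$. Put $\lambda=\exp\big(c_0\int_0^1|Q(\Omega_t)|\,dt\big)$. Then $\Omega_0=P^*\Omega_1$ for an endomorphism field $P$ with $|P^{\pm1}-\Id|_{g_1}\leq\lambda-1$. For any $p\in M$, the function $\phi=\exp(-d_{g_1}(p,\cdot))$ satisfies
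\[
\int\phi^2|T(\Omega_1)|^2\vol_1\leq C\delta,\qquad\int\phi^2(\lambda^{200}-1)\vol_1\leq C\sqrt\delta
\]
with an absolute constant $C$.
\end{lem}
\begin{prf}
Put $\lambda_t=\exp\big(c_0\int_t^1|Q|\,ds\big)$, so that $\lambda_t\leq t^{-a}$ by~\eqref{speed}. Write $Q(\Omega_t)$ as the infinitesimal action of an endomorphism $b_t$ with $|b_t|_{g_t}\leq c_0|Q|$, and solve $\partial_tP_t=P_tb_t$ with $P_1=\Id$. Then $\Omega_t=P_t^*\Omega_1$ and $|P_tb_tP_t^{-1}|_{g_1}=|b_t|_{g_t}$. Hence $|P_t^{\pm1}-\Id|_{g_1}\leq\lambda_t-1$, and in particular
\[
\lambda_t^{-2}g_1\leq g_t\leq\lambda_t^2g_1,\qquad|d\phi|_{g_t}\leq\lambda_t\phi.
\]
As $|\Rm(g_1)|\leq A^{-2}$, volume comparison gives $\int\phi^2\vol_1\leq C$.

Let $E(t)=\int\phi^2e\,\vol_t$. Since $t^{-2a}$ is integrable, Lemma~\ref{energy} and Gronwall's lemma imply
\begin{equation}\label{gronwall}
E(1)+\int_0^1\!\!\int\phi^2|Q|^2\vol_t\,dt\leq CE(0).
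\end{equation}
We have $\partial_t\lambda_t=-c_0|Q|\lambda_t$ and $\vol_1\leq t^{-7a}\vol_t$. The Cauchy--Schwarz inequality, first in space and then in time, gives
\begin{equation}\label{lambda}
\int\phi^2(\lambda^{200}-1)\vol_1\leq C\int_0^1t^{-200a-7a/2}\Big(\int\phi^2|Q|^2\vol_t\Big)^{1/2}dt\leq CE(0)^{1/2},
\end{equation}
because $407a<1$. On the other hand, \eqref{class} with $f=\phi$ yields
\[
E(0)\leq C\delta\int\big(|d\phi|^2_{g_0}+\phi^2\big)\vol_0\leq C\delta\int\phi^2\lambda^9\vol_1\leq C\delta\big(1+E(0)^{1/2}\big).
\]
Thus $E(0)\leq C\delta$, and the claim follows from~\eqref{gronwall} and~\eqref{lambda}.
\end{prf}

\begin{prp}[Blow--up]\label{blowup}
Let $(M_i,\Omega_0^i)$ be of class $(S,\delta_i)$ with $\delta_i\to0$ and $t_i:=t_*(\Omega^i_0)\to0$. Rescale the $i$--th flow by $\sqrt{t_i}$. Then there are points $p_i$ such that a subsequence of $(M_i,\Omega^i_1,p_i)$ converges smoothly to a complete, torsion--free and non--flat $(N,\Omega_\infty,p)$. Its asymptotic volume ratio is at least $(K/S)^{7/2}$. Moreover, the functions $\lambda_i$ of Lemma~\ref{distortion} tend to $1$ in $L^{200}_{\rm loc}(N)$.
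\end{prp}
\begin{prf}
After rescaling we have $\rho(\Omega_1^i)=A$. Choose $p_i$ where one of the three inequalities defining $\rho$ is an equality. By~\eqref{shi} a subsequence converges. By Lemma~\ref{distortion} the limit is torsion--free, hence Ricci--flat, and $\lambda_i\to1$. By the choice of $p_i$, the limit is not isometric to $\R^7$.

Let $f$ be a Lipschitz function on $N$ with compact support, and transplant it to $M_i$. Since $\lambda_i\to1$, the integrals of $|f|^{14/5}$, $f^2$ and $|df|^2$ with respect to $g_0^i$ tend to those on $N$. In the rescaled inequality~\eqref{class} the term $f^2$ carries the factor $t_i$. Therefore
\[
\|f\|^2_{L^{14/5}(N)}\leq S\|df\|^2_{L^2(N)}.
\]
The passage to volume growth is standard, cf.~\cite{le}. A linear cut--off function and the Bishop--Gromov inequality give
\[
\Vol(B_R)^{5/7}\leq SR^{-2}\Vol(B_{2R})\leq2^7SR^{-2}\Vol(B_R),
\]
so the asymptotic volume ratio $\theta$ is positive. Now take $f=F(d(p,\cdot)/R)$, where $F$ is the profile of a smooth radial function on $\R^7$ with compact support, and let $R\to\infty$. We obtain $\theta^{5/7}\|F\|^2_{L^{14/5}(\R^7)}\leq S\theta\|dF\|^2_{L^2(\R^7)}$. The constant $K$ is approached by radial functions, so $\theta\geq(K/S)^{7/2}$. A complete flat manifold with $\theta>0$ is $\R^7$, hence $N$ is not flat.
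\end{prf}

\begin{prf}[Proof of Theorem B]
By~\cite[Gap Lemma 3.1]{an} there is $\theta_*<1$ such that a complete Ricci--flat $7$--manifold with asymptotic volume ratio greater than $\theta_*$ is isometric to $\R^7$. Choose $\kappa>1$ with $\kappa^{-7/2}>\theta_*$. By Proposition~\ref{blowup} there are absolute constants $\delta',\tau>0$ such that $t_*\geq\tau$ for every form of class $(\kappa K,\delta')$. Choose $\delta$ with $\kappa K\delta^2\leq\delta'$. Then $\rho(\Omega_\tau)\geq A\sqrt\tau$. Volume and energy decrease, so Proposition~\ref{conv}~(ii) applies to $\Omega_\tau$.
\end{prf}

\section{Harmonic charts}\label{charts}
If $S$ is large, the gap lemma no longer excludes the limit $N$. We now show that closeness to $(\R^7,\Omega_e)$ at one scale persists at all smaller scales. There is no flow in this section. We fix $\Omega$ and an open set $W\subset M$ such that all Lipschitz functions with compact support in $W$ satisfy the scale--invariant inequalities
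\begin{equation}\label{homog}
\|f\|^2_{L^{14/5}}\leq S\int|df|^2,\qquad\int|T|^2f^2\leq\delta\int|df|^2.
\end{equation}
Constants may depend on $S$. For a smooth map $z$ from an open set $U\subset W$ to $\R^7$ we put $v=(1+|dz|^2)^{1/2}$ and $J=\det dz$, and we define the {\em defect}
\[
D_z(q)=\min\big\{|d_qz-I|\ \big|\ I:T_qM\to\R^7\text{ linear},\ I^*\Omega_e=\Omega_q\big\}.
\]
The set of these maps $I$ is parallel for the canonical $\Gt$--connection, which differs from $\nabla$ by a term linear in $T$. Hence
\begin{equation}\label{gradD}
|dD_z|\leq|\nabla dz|+C|T|v.
\end{equation}
If $z$ is harmonic and $\Delta=\mathrm{tr}\,\nabla^2$, Bochner's formula reads
\begin{equation}\label{bochner}
\tfrac12\Delta|dz|^2=|\nabla dz|^2+\textstyle\sum_a\Ric(\nabla z^a,\nabla z^a).
\end{equation}

\begin{lem}\label{moser}
Let $z$ be harmonic on $U$, and let $\chi:U\to[0,1]$ be smooth with compact support. Suppose that $\|v\|_{L^2(U)}+\|d\chi\|_{L^8}\leq C_1$. If $\delta$ is smaller than an absolute constant, then
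\[
\int_{\{\chi=1\}}v^{100}\leq C,\qquad\int_{\{\chi=1\}}|T|^2v^{80}\leq C\delta,
\]
where $C$ depends only on $S$ and $C_1$.
\end{lem}
\begin{prf}
Let $\zeta=\chi^k$ and $f=v^{40}$. Multiply~\eqref{bochner} by $\zeta^2v^{78}$ and integrate. Using $|dv|\leq|\nabla dz|$, \eqref{ricci} and Young's inequality, we find
\[
\int\zeta^2v^{78}|\nabla dz|^2\leq C\int\big(|d\zeta|^2+\zeta^2|T|^2\big)f^2
\]
with an absolute constant. By~\eqref{homog}, the integral $H=\int|d(\zeta f)|^2$ thus satisfies $H\leq C\int|d\zeta|^2f^2+C\delta H$. We absorb the last term and apply H\"older's inequality twice:
\[
H\leq Ck^2\|d\chi\|^2_{L^8}\|\chi^{k-1}f\|^2_{L^{8/3}}\leq Ck^2\|\zeta f\|_{L^{14/5}}^{2-2/k}\|f\|_{L^s}^{2/k},\qquad\frac1s=\frac5{14}+\frac k{56}.
\]
For $k=1100$ we have $s=1/20$ and $\int f^s=\int v^2\leq C_1^2$. The Sobolev inequality gives $H\leq CH^{1-1/k}$, that is, $H\leq C$. Both claims now follow from~\eqref{homog} applied to $\zeta f$.
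\end{prf}

\begin{dfn}
An {\em $\eps$--chart of scale $r$ centred at $p$} is a proper harmonic map $z:U\to B_r\subset\R^7$ of degree one, where $p\in U\subset W$, such that $z(p)=0$ and $\int_U(D_z+D_z^8)\leq\eps r^7$.
\end{dfn}

We do not require $z$ to be injective or immersive. Since $\int_UJ=|B_r|$ and $|J-1|\leq C(D_z+D_z^7)$, we have $\Vol(U)\leq Cr^7$ for $\eps\leq1$.

\begin{prp}[$\eps$--regularity]\label{decay}
There are $\vartheta,\eps_0\in(0,1)$, depending only on $S$, with the following property. If $\eps\leq\eps_0$ and $\delta\leq\eps^3$, and if there is an $\eps$--chart of scale $r$ centred at $p$, then there is an $\eps$--chart of scale $\vartheta r$ centred at $p$.
\end{prp}
\begin{prf}
We may assume $r=1$. Write $D=D_z$ and $U'=z^{-1}(B_{1/2})$.

\medskip

{\em Step 1: higher powers of the defect are negligible.} By Lemma~\ref{moser}, with a cut--off function pulled back by $z$, we have
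\begin{equation}\label{high}
\int v^{100}\leq C,\qquad\int|T|^2v^{80}\leq C\delta,\qquad\int|T|v^3\leq C\eps^{3/2}
\end{equation}
on $z^{-1}(B_{3/4})$. Let $\chi=\chi_0\circ z$, where $\chi_0$ is supported in $B_{3/4}$ and equal to $1$ on $B_{1/2}$. As $z$ is harmonic, $|\Delta\chi^2|\leq Cv^2$. Also $\big||dz|^2-7\big|\leq C(D+D^2)$. From~\eqref{bochner}, \eqref{ricci} and~\eqref{high} we obtain
\[
\int\chi^2|\nabla dz|^2\leq\int\big||dz|^2-7\big||\Delta\chi^2|+C\eps^{3/2}\leq C\eps.
\]
By~\eqref{gradD} this implies $\int|d(\chi D)|^2\leq C\eps$, so $\int_{U'}D^{14/5}\leq C\eps^{7/5}$ by the Sobolev inequality. Interpolation with $\int D\leq\eps$ gives $\int_{U'}D^2\leq C\eps^{11/9}$. Interpolation with $\int_{U'}D^{100}\leq C$ gives $\int_{U'}D^8\leq C\eps^{13/10}$. In particular,
\begin{equation}\label{quadratic}
\int_{U'}(D^2+D^8)\leq C\eps^{6/5}.
\end{equation}

{\em Step 2: removing the bad set.} Fix a small absolute $c>0$ such that $1/2\leq J\leq2$ wherever $D<c$. Put $Z=U'\cap\{D\geq c\}$, $Y=z(Z)$ and $Z'=z^{-1}(Y)$. By~\eqref{quadratic}, both $\Vol(Z)$ and $|Y|\leq\int_Z|J|$ are at most $C\eps^{6/5}$. The degree formula $\int_{Z'}J=|Y|$ shows that $\Vol(Z'\setminus Z)\leq2\big(|Y|+\int_Z|J|\big)$. Hence
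\begin{equation}\label{bad}
|Y|+\int_{Z'}v^8\leq C\eps^{6/5}.
\end{equation}
All preimages of a point in $B_{1/2}\setminus Y$ have positive Jacobian, so there is exactly one. Thus $z$ maps $U'\setminus Z'$ diffeomorphically onto $B_{1/2}\setminus Y$. Define a $3$--form $w$ on $B_{1/2}$ by $z_*\Omega=\Omega_e+w$ outside $Y$ and by $w=0$ on $Y$. Outside $Y$, $|w|\circ z$ is comparable to $D$. Therefore
\begin{equation}\label{wbounds}
|w|\leq C,\qquad\int|w|\leq C\eps,\qquad\int|w|^2\leq C\eps^{6/5}.
\end{equation}

{\em Step 3: the linearised equation.} Let $h(w)$ be the linearisation at $\Omega_e$ of the map $\Omega\mapsto g_\Omega$, and consider the operator with constant coefficients
\[
\mathcal Lw=\Big(dw,\ d\star pw,\ \mathrm{div}\big(h(w)-\tfrac12\mathrm{tr}\,h(w)\,g_e\big)\Big).
\]
Its symbol is injective. Indeed, by~\eqref{kernel} the first two components vanish only for $w=\xi\wedge(X\llcorner\Omega_e)$. Then $h(w)=\xi\otimes X+X\otimes\xi$, and the third component is $|\xi|^2X$.

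For a $3$--form $\alpha$, a $2$--form $\beta$ and a function $f$ with compact support in $B_{1/2}$ we have
\[
\int\Omega\wedge z^*d\alpha=\int d\Omega\wedge z^*\alpha,\quad\int\Theta\wedge z^*d\beta=-\int d\Theta\wedge z^*\beta,\quad\int\langle dz^a,z^*df\rangle=0.
\]
The right hand sides are estimated by~\eqref{high}, and the integrals over $Z'$ by~\eqref{bad}. We transfer the remaining integrals to $B_{1/2}\setminus Y$ and expand them in $w$. The constant terms integrate to zero over $B_{1/2}$, so they contribute only an integral over $Y$. The quadratic remainders are estimated by~\eqref{wbounds}. The linear terms are the weak forms of the components of $\mathcal Lw$. Consequently,
\[
\mathcal Lw=\mathrm{div}\,\mu+\nu\quad\text{in }B_{1/2},
\]
where $\mu$ and $\nu$ are tensor--valued measures of total mass at most $C\eps^{6/5}$.

\medskip

{\em Step 4: approximation.} Extend $\mu$ and $\nu$ by zero. Let $\Gamma$ be the homogeneous fundamental solution of the elliptic operator $\mathcal L^*\mathcal L$, and put
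\[
w_1=\Gamma*\mathcal L^*(\mathrm{div}\,\mu+\nu),\qquad w_2=w-w_1.
\]
The distribution $w_1$ is the sum of a Calder\'on--Zygmund operator applied to $\mu$ and the convolution of $\nu$ with a kernel of size $|x|^{-6}$. As finite measures on $\R^7$ lie in $W^{-4,2}$, the norm of $w_2$ in $W^{-4,2}(B_{1/2})$ is at most $C\eps$. Since $\mathcal L^*\mathcal Lw_2=0$ in $B_{1/2}$, we get $|w_2|+|\nabla w_2|\leq C\eps$ on $B_{1/4}$.

In particular $w_1$ is a bounded function on $B_{1/4}$. The weak $(1,1)$ estimate, applied to mollifications of $\mu$ and $\nu$, gives $|B_{1/4}\cap\{|w_1|>s\}|\leq C\eps^{6/5}/s$. Integrating in $s$, we find
\[
\int_{B_{1/4}}|w_1|\leq C\eps^{6/5}\log(1/\eps)\leq C\eps^{7/6}.
\]

{\em Step 5: the new chart.} Choose $G\in\mathrm{GL}(7)$ with $G^*\Omega_e=\Omega_e+w_2(0)$ and $|G-\Id|\leq C\eps$. For $\vartheta\leq1/8$, the map $z'=Gz$ from $U''=\{|Gz|<\vartheta\}\subset z^{-1}(B_{2\vartheta})$ to $B_\vartheta$ is harmonic, proper and of degree one, and $z'(p)=0$. Outside $Z'$ its defect is bounded, and it is at most $C|w-w_2(0)|\circ z$. Together with~\eqref{bad} this yields
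\[
\int_{U''}(D_{z'}+D_{z'}^8)\leq C\int_{B_{2\vartheta}}|w-w_2(0)|+C\eps^{6/5}\leq C\vartheta^8\eps+C\eps^{7/6}.
\]
This is at most $\eps\vartheta^7$ if we choose first $\vartheta$ and then $\eps_0$ small.
\end{prf}

\section{Stability}\label{stab}
We fix a torsion--free form $\bar\Omega$ on $M$, with metric $\bar g$. The following theorem implies Theorem~A.

\begin{thm}[Stability]\label{stability}
For every $S>0$ there is $\eps>0$ such that the flow converges for each $\Omega_0$ of class $(S,\eps)$ with
\begin{equation}\label{close}
\|\Omega_0-\bar\Omega\|_{L^1(g_0)}+\|g_0-\bar g\|_{L^6(g_0)}\leq\eps.
\end{equation}
Modulo diffeomorphisms, the limit tends to $\bar\Omega$ in $C^\infty$ as $\eps\to0$.
\end{thm}

Let $D_0$ be the defect of the identity map from $(M,\Omega_0)$ to $(M,\bar\Omega)$, defined as in Section~\ref{charts}. Where $|\Omega_0-\bar\Omega|$ is small, it is comparable to $D_0$. Everywhere we have $D_0^2\leq C(1+|g_0-\bar g|)$. Hence $D_0^{12}\leq C(|\Omega_0-\bar\Omega|+|g_0-\bar g|^6)$, and~\eqref{close} with $\eps\leq1$ gives
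\begin{equation}\label{defect}
\int D_0^{12}\vol_0\leq C\eps,\qquad\Vol_{g_0}(U)\leq2\Vol_{\bar g}(U)+C\eps
\end{equation}
for every open set $U$. Our first task is to find a chart at some scale.

\begin{lem}\label{initial}
Given $S$ and $\eps'>0$, there are $r,\eps>0$ with the following property. Let $\Omega_0$ be as in Theorem~\ref{stability}, let $p\in M$ and put $W=B_{\bar g}(p,r)$. Then~\eqref{homog} holds with the constants $2S$ and $2\eps$, and there is an $\eps'$--chart of scale $r/2$ centred at $p$. The same is true for all smaller $\eps$.
\end{lem}
\begin{prf}
Take $\eps\leq r^8$ and let $r\to0$. By~\eqref{defect}, $\Vol_{g_0}(W)\leq Cr^7$. For $f$ supported in $W$ we have $\int f^2\leq Cr^2\|f\|^2_{L^{14/5}}$, so~\eqref{class} implies~\eqref{homog}.

Now rescale by $r$. Let $x:W\to B_1$ be normal coordinates for $\bar g$ in which $\bar\Omega(p)=\Omega_e$. All norms refer to $g_0$. The volume of $W$ is bounded, and $D_x\leq C(D_0+r)$, so $\|D_x\|_{L^{12}}\to0$ by~\eqref{defect}. Let $y$ be the $g_0$--harmonic map on $W$ with the same boundary values as $x$. Then $|y|\leq1$. We use the cofactor argument of~\cite{fjm}. The cofactor matrix of $dx$ is divergence--free, and it equals $dx$ where $D_x=0$. Therefore
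\[
\int|d(y-x)|^2=\int\langle\mathrm{cof}\,dx-dx,d(y-x)\rangle,\qquad|\mathrm{cof}\,dx-dx|\leq C(D_x+D_x^6).
\]
It follows that $d(y-x)\to0$ in $L^2$. By the Sobolev inequality and boundedness, $y-x\to0$ in every $L^q$ with $q<\infty$. Lemma~\ref{moser}, with a cut--off function pulled back by $x$, bounds $dy$ in $L^{100}$ on $\{|x|\leq7/8\}$. By interpolation, $d(y-x)\to0$ in $L^8$ on this set.

For $f$ with compact support in $W$, the Sobolev inequality applied to the truncations $(|f|-s)_+$ gives $\sup|f|\leq C\|df\|_{L^8}$, by Stampacchia's iteration. We apply this to $\chi_0(x)(y-x)$, where $\chi_0$ is supported in $B_{7/8}$ and equal to $1$ on $B_{3/4}$. It follows that $y-x\to0$ uniformly on $\{|x|\leq3/4\}$.

Hence $z=y-y(p)$ maps $U=\{|x|<3/4,\ |z|<1/2\}$ properly to $B_{1/2}$. Its degree is one, by the linear homotopy to $x$. Finally, $D_z\leq D_x+|d(y-x)|$ tends to $0$ in $L^8(U)$. All estimates are uniform in $p$ and $\Omega_0$.
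\end{prf}

We also need Reshetnyak's rigidity theorem in the Riemannian form of~\cite{kms}. Consider smooth maps between two compact oriented Riemannian manifolds of equal dimension, possibly with boundary. If the distance of their differentials from the orientation--preserving isometries tends to $0$ in $L^1$, then a subsequence converges in $W^{1,1}$ to a smooth isometric immersion.

\begin{prf}[Proof of Theorem~\ref{stability}]
Let $\Omega^i_0$ satisfy the hypotheses with $\eps_i\to0$. It suffices to prove the conclusion along a subsequence.

We claim that $t_i=t_*(\Omega_0^i)$ is bounded away from $0$. If not, pass to a subsequence with $t_i\to0$, and let $p_i$, $\lambda_i$ and $N$ be as in Proposition~\ref{blowup}. Fix $\eps'\leq\eps_0$. For large $i$, Lemma~\ref{initial} and Proposition~\ref{decay} provide $\eps'$--charts for $\Omega_0^i$, centred at $p_i$, at all the scales $\vartheta^kr/2$. One of these scales lies between $\vartheta\sqrt{t_i}$ and $\sqrt{t_i}$. We rescale by $\sqrt{t_i}$ and pass to a diagonal sequence. This gives $\eps_i'$--charts $z_i:U_i\to B_{r_i}$ centred at $p_i$, with $\eps_i'\to0$ and $\vartheta\leq r_i\leq1$.

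Extend $f_i=\min(|z_i|,r_i/2)$ by the constant $r_i/2$ to all of $M$. Then $f_i(p_i)=0$, and $df_i$ is bounded in $L^8(g^i_0)$. We have $|df_i|_{g_1^i}\leq\lambda_i|df_i|_{g^i_0}$ and $\vol_1\leq\lambda_i^7\vol_0$. By H\"older's inequality, $df_i$ is bounded in $L^q(g_1^i)$ on the unit $g^i_1$--ball about $p_i$, where
\[
\frac1q=\frac18+\frac{15}{8\cdot200}<\frac17.
\]
The metrics $g^i_1$ have bounded geometry, so Morrey's inequality shows that $U_i$ contains a $g_1^i$--ball about $p_i$ of fixed radius. On this ball, the defect of $z_i$ with respect to $\Omega^i_1$ is at most $C(\lambda_iD_{z_i}+\lambda_i-1)$ by Lemma~\ref{distortion}. It therefore tends to $0$ in $L^1$. By the rigidity theorem, a neighbourhood of $p$ in $N$ immerses isometrically into $\R^7$. Ricci--flat metrics are real analytic~\cite{dk}, so $N$ is flat. This contradicts Proposition~\ref{blowup} and proves the claim.

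\medskip

Choose $\tau\in(0,1]$ with $\tau\leq t_i$ for all $i$. By~\eqref{defect} the volumes of the $\Omega_0^i$ are bounded, and they tend to $\Vol(\bar\Omega)$. By~\eqref{class} with $f=1$ we have $\D(\Omega^i_0)\to0$. As in Proposition~\ref{conv}~(ii), there are diffeomorphisms $\psi_i:M_\infty\to M$ such that, along a subsequence, $\psi_i^*\Omega^i_\tau$ tends smoothly to a torsion--free form $\Omega_\infty$.

We apply Lemma~\ref{distortion} after rescaling by $\sqrt\tau$. Together with~\eqref{defect}, it shows that the defect of $\psi_i:(M_\infty,\Omega_\infty)\to(M,\bar\Omega)$ tends to $0$ in $L^1$. By the rigidity theorem, a subsequence of the $\psi_i$ tends to a local isometry $\psi$ with $\psi^*\bar\Omega=\Omega_\infty$. The two volumes agree by~\eqref{volume}, so $\psi$ is a diffeomorphism. Thus $\Omega^i_\tau$ tends smoothly to $\bar\Omega$ modulo diffeomorphisms. Theorem~\ref{ww} and Proposition~\ref{conv}~(i) complete the proof.
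\end{prf}

\section{Instability}\label{instab}
In this section we prove Theorem~C and examine the hypotheses of Theorem~B. Let $\Diff_\partial(B^7)$ be the group of diffeomorphisms of the closed unit ball which are the identity near the boundary. We need two topological facts.

\begin{enumerate}
\item There is a homotopy $9$--sphere $\Sigma$ whose $\alpha$--invariant in $KO^{-9}(\mathrm{pt})=\mathbb Z/2$ is non--zero. By Cerf's pseudo--isotopy theorem it arises from a smooth loop $\gamma:S^1\to\Diff_\partial(B^7)$ with $\gamma_1=\Id$. If $B^7$ is embedded in $M$, the $M$--bundle $E\to S^2$ with clutching function $\gamma$ has total space $(M\times S^2)\#\Sigma$. See~\cite[Section 4.4]{hi}.
\item The derivative map $\pi_1\Diff_\partial(B^7)\to\pi_8\mathrm{SO}(7)$ is zero. This is due to Burghelea and Lashof~\cite{bl}; see also the introduction of~\cite{css}.
\end{enumerate}

\begin{prp}\label{index}
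Let $\Omega(b)$, $b\in S^2$, be a continuous family of positive forms on the fibres of $E$. Then for at least one $b$ the flow starting at $\Omega(b)$ does not converge.
\end{prp}
\begin{prf}
The family induces a spin structure on $E$. Since $M\times S^2$ bounds, $\alpha(E)=\alpha(\Sigma)\neq0$. The Dirac operators of the fibres are real and self--adjoint, and any family of fibre metrics gives the same index in $KO^{-7}(S^2)$. The Gysin map sends this index to $\alpha(E)$, see~\cite{as} and~\cite[Section 4]{hi}. Hence the index is non--zero.

Suppose that all the flows converge. By uniqueness, diffeomorphism invariance and continuous dependence on the initial condition, $\Omega_t(b)$ is a continuous family on $E$ for each $t$. For a torsion--free form, harmonic spinors are parallel and the spinor bundle is $\R\oplus TM$. So the kernel of the Dirac operator has dimension $n=1+b_1(M)$, whatever the form. Each limit $\Omega_\infty(b)$ therefore has a $C^2$--neighbourhood in which the $n$ eigenvalues of least modulus are strictly smaller in modulus than all the others.

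By Theorem~\ref{ww} and continuous dependence, $\Omega_t(b')$ lies in this neighbourhood, up to a diffeomorphism, for all $b'$ near $b$ and all large $t$. As $S^2$ is compact, there is a time $t$ at which the gap is present in every fibre. Let $\mathsf D_b$ be the Dirac operators at this time and $\Pi_b$ the spectral projections onto these $n$ eigenvalues. Then $\Pi_b$ is continuous in $b$. The homotopy $\mathsf D_b+s(1-\mathsf D_b)\Pi_b$, $0\leq s\leq1$, consists of real self--adjoint Fredholm operators and ends in an invertible family. So the index vanishes, a contradiction.
\end{prf}

\begin{prf}[Proof of Theorem C]
Let $\mathbb D$ be the closed unit disc. By the second fact, $b\mapsto d\gamma_b$ extends to a smooth family of maps $G_b:B^7\to\mathrm{GL}(7)_+$, $b\in\mathbb D$, which equal $\Id$ near $\partial B^7$. By convexity, $b\mapsto\gamma_b$ extends to a smooth family of maps $F_b:B^7\to B^7$ which are the identity near $\partial B^7$. They need not be invertible.

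Choose coordinates about a point of $M$ with $\bar\Omega(0)=\Omega_e$. For small $\sigma>0$ and $b\in\mathbb D$ put
\[
\Omega^\sigma(b)(x)=G_b(x/\sigma)^*\,\bar\Omega\big(\sigma F_b(x/\sigma)\big)\quad\text{for }|x|\leq\sigma,
\]
and $\Omega^\sigma(b)=\bar\Omega$ elsewhere. These forms are positive, and their metrics are equivalent to $\bar g$ uniformly in $b$ and $\sigma$. They are homotopic to $\Omega^\sigma(1)=\bar\Omega$. Their $j$--th derivatives are $O(\sigma^{-j})$, so
\[
\|\Omega^\sigma(b)-\bar\Omega\|_{W^{k,p}}\leq C\sigma^{7/p-k}.
\]
For $b\in S^1$, the form $\Omega^\sigma(b)$ is the pull--back of $\bar\Omega$ by $x\mapsto\sigma\gamma_b(x/\sigma)$. Hence the family $\Omega^\sigma(b)$ over one hemisphere and the constant family $\bar\Omega$ over the other define a family on $E$. By Proposition~\ref{index} there is $b_\sigma\in\mathbb D$ such that the flow starting at $\Omega^\sigma(b_\sigma)$ does not converge. By Proposition~\ref{conv}~(iii) it does not converge modulo diffeomorphisms either. Now let $\sigma\to0$.
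\end{prf}

\begin{rem}
The size of the $W^{1,7}$--neighbourhood in the Corollary must depend on $L$. Points have zero $7$--capacity. So for small $\sigma$ there is a positive function $\chi$ which is $W^{1,7}$--close to $1$ and equal to a small constant on $\{|x|\leq\sigma\}$. The forms $\chi\Omega^\sigma(b)$ and $\chi\bar\Omega$ are all $W^{1,7}$--close to $\bar\Omega$, and they again define a family on $E$.
\end{rem}

Our first example shows that $\kappa$ in Theorem~B cannot be arbitrary. It glues a family of Eguchi--Hanson spaces in the manner of~\cite{jk}. The obstruction is that a Dehn twist of a $K3$ surface is not realised by an isometry, cf.~\cite{fl}.

\begin{ex}
{\em There is a closed $7$--manifold without torsion--free $\Gt$--forms which carries positive forms with bounded volume, bounded Sobolev constant and $\|T\|_{L^7}\to0$.}

Let $X$ be the Eguchi--Hanson space, and identify the complement of its exceptional sphere with $(\mathbb H\setminus0)/\pm1$. The hyperk\"ahler triple $\omega^\sigma$ of scale $\sigma$ satisfies $|\nabla^k(\omega^\sigma-\omega^0)|\leq C_k\sigma^4|y|^{-4-k}$ for $|y|\geq\sigma$. Left multiplication $l_q$ by a unit quaternion rotates the flat triple, $l_q^*\omega^0=R(q)\omega^0$. The map $l_j$ extends to $X$, satisfies $l_j^*\omega^\sigma=R(j)\omega^\sigma$, and reverses the orientation of the exceptional sphere.

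For a triple $\omega$ write $\Omega[\omega]=dx^{123}-\sum_adx^a\wedge\omega_a$, and put $q=\exp(\pi x_1j/2)$. The form
\[
\Omega_{\rm in}=\Omega\big[R(q)^{-1}\omega^\sigma\big]
\]
on $\R^3\times X$ has bounded torsion and is invariant under $(x,z)\mapsto(x+e_1,l_jz)$. Substituting $z=qy$ turns it into
\[
\Omega_{\rm out}=\Omega\big[R(q)^{-1}l_q^*\omega^\sigma\big],
\]
where $q$ is treated as a parameter, plus terms involving $dq$. On $\sigma\leq|y|\leq2\sigma$ these terms are $O(\sigma)$ and have bounded derivative. The form $\Omega_{\rm out}$ is periodic in $x$. Its torsion and its difference from the flat form are $O(\sigma^4|y|^{-4})$. We interpolate from $\Omega_{\rm in}$ to $\Omega_{\rm out}$ on this annulus, and from $\Omega_{\rm out}$ to the flat form at a fixed distance. In this way we resolve one of the sixteen singular tori of $T^3\times T^4/\pm1$. At the other fifteen we do the same with $q\equiv1$.

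The result is a bundle $M\to T^3$ whose fibre is the Kummer surface $Y$, with positive forms satisfying $\int|T|^7\leq C\sigma^4$. Over small balls in $T^3$, the metrics are uniformly equivalent to products of a ball with the glued metric on $Y$. The latter has bounded Ricci curvature and diameter, and its volume is bounded below. Hence the volumes and the Sobolev constants stay bounded as $\sigma\to0$. The monodromy in the $x_1$--direction reverses one exceptional sphere, and it fixes the other fifteen and $H^2(T^4;\R)$. Its trace on $H^2(Y;\R)$ is therefore $20$.

Suppose that $M$ carries a torsion--free form. As $\pi_1(M)=\mathbb Z^3$, the Cheeger--Gromoll theorem splits the universal cover as $Y'\times\R^3$ with $Y'$ compact. Since $b_1(M)=3$, the deck group preserves the three parallel vector fields. Their span is closed under the cross product, so contracting them with the $3$--form gives an invariant hyperk\"ahler triple on $Y'$. Thus $Y'$ is a $K3$ surface, and the generator in the $x_1$--direction acts on it as a symplectic automorphism. This automorphism has finite order, because it is an isometry and $Y'$ has no Killing fields. It is non--trivial and has Lefschetz number $22$. But by Nikulin~\cite{ni} such an automorphism has at most eight fixed points, each of index one. This is a contradiction.
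\end{ex}

\begin{ex}
{\em The constant $\eps$ in Theorem~B must depend on $V$.} Take the product of a Heisenberg nilmanifold and $T^4$. Give the two base circles length $L$, and give the other five circles a fixed large length. For large $L$ the metric is almost Euclidean on large balls, so a partition of unity shows that $S\leq\kappa K$. The form which equals $\Omega_e$ in an invariant orthonormal coframe has $|T|=O(L^{-2})$ and volume $O(L^2)$. Hence $\|T\|_{L^7}$ and $\D$ tend to $0$ as $L\to\infty$. However, the fundamental group is not virtually abelian, so there is no Ricci--flat metric.
\end{ex}

\begin{thebibliography}{99}
\bibitem{aww} B.~Ammann, H.~Wei{\ss}, F.~Witt, {\em A spinorial energy functional: critical points and gradient flow}, Math.\ Ann.\ 365 (2016), 1559--1602.
\bibitem{an} M.~Anderson, {\em Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent.\ Math.\ 102 (1990), 429--445.
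\bibitem{as} M.~Atiyah, I.~Singer, {\em The index of elliptic operators V}, Ann.\ of Math.\ 93 (1971), 139--149.
\bibitem{br} R.~Bryant, {\em Some remarks on $\Gt$--structures}, Proceedings of the G\"okova Geometry--Topology Conference 2005, 75--109.
\bibitem{bl} D.~Burghelea, R.~Lashof, {\em The homotopy type of the space of diffeomorphisms I, II}, Trans.\ Amer.\ Math.\ Soc.\ 196 (1974), 1--50.
\bibitem{cgt} J.~Cheeger, M.~Gromov, M.~Taylor, {\em Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J.\ Differential Geom.\ 17 (1982), 15--53.
\bibitem{cjn} J.~Cheeger, W.~Jiang, A.~Naber, {\em Rectifiability of singular sets of noncollapsed limit spaces with Ricci curvature bounded below}, Ann.\ of Math.\ 193 (2021), 407--538.
\bibitem{cl} J.~Chu, M.-C.~Lee, {\em Ricci--DeTurck flow from rough metrics and applications}, arXiv:2204.05843.
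\bibitem{css} D.~Crowley, T.~Schick, W.~Steimle, {\em The derivative map for diffeomorphism of disks: an example}, arXiv:2012.13634.
\bibitem{dk} D.~DeTurck, J.~Kazdan, {\em Some regularity theorems in Riemannian geometry}, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 14 (1981), 249--260.
\bibitem{eh} P.~Ehrlich, {\em Continuity properties of the injectivity radius function}, Compositio Math.\ 29 (1974), 151--178.
\bibitem{flms} D.~Fadel, E.~Loubeau, A.~Moreno, H.~S\'a Earp, {\em Flows of geometric structures}, arXiv:2211.05197.
\bibitem{fl} B.~Farb, E.~Looijenga, {\em The Nielsen realization problem for K3 surfaces}, J.\ Differential Geom.\ 127 (2024).
\bibitem{fjm} G.~Friesecke, R.~James, S.~M\"uller, {\em A theorem on geometric rigidity and the derivation of nonlinear plate theory from three--dimensional elasticity}, Comm.\ Pure Appl.\ Math.\ 55 (2002), 1461--1506.
\bibitem{hy} W.~He, L.~Yan, {\em Pseudolocality of $\Gt$--Laplacian flow}, arXiv:2610.38408.
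\bibitem{hi} N.~Hitchin, {\em Harmonic spinors}, Adv.\ Math.\ 14 (1974), 1--55.
\bibitem{jo} D.~Joyce, {\em Compact manifolds with special holonomy}, Oxford University Press, 2000.
\bibitem{jk} D.~Joyce, S.~Karigiannis, {\em A new construction of compact torsion--free $\Gt$--manifolds by gluing families of Eguchi--Hanson spaces}, arXiv:1707.09325.
\bibitem{kl} H.~Koch, T.~Lamm, {\em Geometric flows with rough initial data}, Asian J.\ Math.\ 16 (2012), 209--235.
\bibitem{kms} R.~Kupferman, C.~Maor, A.~Shachar, {\em Reshetnyak rigidity for Riemannian manifolds}, Arch.\ Ration.\ Mech.\ Anal.\ 231 (2019), 367--408.
\bibitem{le} M.~Ledoux, {\em On manifolds with non--negative Ricci curvature and Sobolev inequalities}, Comm.\ Anal.\ Geom.\ 7 (1999), 347--353.
\bibitem{ll} C.~Li, Y.~Li, {\em $C^0$ stability of torsion--free $\Gt$ structures along the Laplacian flow}, arXiv:2611.26144.
\bibitem{lw} J.~Lotay, Y.~Wei, {\em Stability of torsion--free $\Gt$ structures along the Laplacian flow}, J.\ Differential Geom.\ 111 (2019), 495--526.
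\bibitem{ni} V.~Nikulin, {\em Finite automorphism groups of K\"ahler K3 surfaces}, Trans.\ Moscow Math.\ Soc.\ 38 (1980), 71--135.
\bibitem{pe} G.~Perelman, {\em The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.
\bibitem{sc} L.~Schiemanowski, {\em Stability of the spinor flow}, arXiv:1706.09292.
\bibitem{sh} W.-X.~Shi, {\em Deforming the metric on complete Riemannian manifolds}, J.\ Differential Geom.\ 30 (1989), 223--301.
\bibitem{ww1} H.~Wei{\ss}, F.~Witt, {\em A heat flow for special metrics}, Adv.\ Math.\ 231 (2012), 3288--3322.
\bibitem{ww2} H.~Wei{\ss}, F.~Witt, {\em Energy functionals and soliton equations for $\Gt$--forms}, Ann.\ Global Anal.\ Geom.\ 42 (2012), 585--610.
\end{thebibliography}
\end{document}
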